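# Sign rules and size laws for the Fröhlich resonant Raman scattering in quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-phonon Fröhlich Raman amplitude of a spherical quantum dot is studied analytically, keeping all intermediate exciton states. For two classes of confinement, and to all orders in the Coulomb interaction, the amplitude of the main vibron is proved to be positive and to grow monotonically up to the first incoming resonance, at every dot size. The classes are: (a) equal masses, with arbitrary ordered barriers; (b) a hole that is at least as heavy as the electron and at least as stiffly confined. For finite square barriers and arbitrary masses, explicit size laws are derived for strong and weak confinement. Barrier penetration and correlation add in amplitude. When they are opposed, the resonance disappears at a radius proportional to the geometric mean of a penetration length and a Bohr radius.

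## I. INTRODUCTION

Resonant Raman scattering is a standard probe of the optical vibrations (vibrons) of semiconductor nanocrystals. The Fröhlich interaction couples a vibron to the net charge of the photoexcited pair. The scattering amplitude therefore measures the small difference between the electron and hole distributions, known as the *electron-hole decompensation*, and is very sensitive to the electronic model.

Three models have been compared for spherical dots. Model I uses uncorrelated pairs with finite barriers [1]. Model II uses excitons in an infinite well of effective radius [2]. Menéndez-Proupin, Peña and Trallero-Giner [3] introduced model III, with excitons and finite barriers together. By numerical diagonalization for a 20 Å CdS dot they found that both ingredients matter and that model II greatly underestimates the intensity. They also described the predominance of the lowest outgoing resonance over the incoming one as a general property of the Fröhlich mechanism.

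Other studies have addressed the size dependence of the coupling [4,5], selection rules and analytic cross sections [6], and band mixing and non-adiabatic effects [7,8]. A variational calculation with finite barriers found a minimum of the phonon effects as a function of the radius [9]. The role of the mass asymmetry for a free exciton has been revisited recently [10]. Rigorous comparisons of densities are available for one-particle problems [11]. To our knowledge, no earlier work establishes the sign of the Raman amplitude of a confined, fully correlated pair.

The aim of this paper is to determine when the two sources of decompensation cooperate and when they cancel. Theorems 1 and 2 are nonperturbative and hold at every size. Theorems 3 and 4 give the absolute values in model III for arbitrary masses, in the two limits of confinement.

Section II defines the amplitude, proves these results and compares them with models I and II. Section III gives the conclusions and states what remains open.

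## II. RESULTS AND DISCUSSION

We set $\hbar=1$ and measure energies from the gap. With the electron at $\mathbf x$ and the hole at $\mathbf y$,

$$H=K_e+K_h-\frac{g}{|\mathbf x-\mathbf y|},\qquad K_j=-\nabla\cdot\frac1{2m_j(r)}\nabla+U_j(r),\tag{1}$$

where $g=e^2/\epsilon>0$. The masses are positive and piecewise constant, and $U_j\ge0$ is locally bounded. We assume that the exciton is bound to the dot, so that the bottom $E_1$ of the spectrum is an isolated eigenvalue. Its normalized eigenfunction is $\psi>0$.

Up to normalization, the $l_p=0$ vibrons of a dot of radius $R$ couple to the pair through [1,12]

$$h=\Phi(y)-\Phi(x),\qquad \Phi(r)=j_0(\mu r/R)-j_0(\mu)\quad(r<R),\tag{2}$$

with $\Phi=0$ outside and $\tan\mu=\mu$. Unless stated otherwise we take the main vibron, $n_p=1$, $\mu\simeq4.493$. Its potential is strictly decreasing on $[0,R]$.

The optical strengths are $f_N=\langle D|N\rangle$, where $\langle D|F\rangle=\int\chi(x)F(\mathbf x,\mathbf x)\,d^3x$. The nonincreasing cutoff $\chi\ge0$ equals 1 in the dot and vanishes beyond an arbitrarily large fixed multiple of $R$. It serves only to keep the vectors below square integrable.

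The Nash bound $\|e^{-tK_e}\|_{2\to\infty}\le Ct^{-3/4}$ [13] and elliptic regularity show that $(K_e+1)^{-1}$ maps $L^2$ into bounded continuous functions. Together with Hardy's inequality, this makes $D$ a bounded functional on the domain of $H$, with a bound independent of the barrier heights. Hence $\xi_E=(H-E)^{-1}D$ belongs to $L^2$.

The cross section is proportional to $|\mathcal A|^2$ at $\omega_s=\omega_l-\omega_p$, where [3]

$$\mathcal A(\omega_l,\omega_s)=\sum_{N,N'}\frac{f_N\,h_{NN'}\,f_{N'}}{(E_N-\omega_l)(E_{N'}-\omega_s)}=\langle\xi_{\omega_l}|h|\xi_{\omega_s}\rangle .\tag{3}$$

The sum includes the continuum. We set the broadenings to zero and measure the $N=1$ resonances by their residues,

$$\mathcal A_{\rm in}=f_1\langle\psi|h|\xi_{E_1-\omega_p}\rangle,\qquad \mathcal A_{\rm out}=f_1\langle\psi|h|\xi_{E_1+\omega_p}\rangle.\tag{4}$$

For a small broadening $\Gamma$, the peak values of $|\mathcal A|^2$ are $\mathcal A_{\rm in,out}^2/\Gamma^2$ to leading order. The Huang-Rhys factor is proportional to $h_{11}^2$.

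We say that the **sign rule** holds if:

- $h_{11}>0$ and $\mathcal A_{\rm in}>0$;
- for $\omega_l,\omega_s<E_1$, $\mathcal A$ is positive and all its partial derivatives are nonnegative.

The Raman profile then rises monotonically, without antiresonances, up to the first incoming resonance.

Write $\tilde F(\mathbf x,\mathbf y)=F(\mathbf y,\mathbf x)$. We call an $O(3)$-invariant function $F\ge0$ *ordered* if $F\ge\tilde F$ for $x>y$. For ordered $F$ and $G$,

$$\langle F|h|G\rangle=\int_{x>y}[\Phi(y)-\Phi(x)]\,[(F-\tilde F)G+\tilde F(G-\tilde G)]\ge0.\tag{5}$$

For $E<E_1$ the resolvent is positivity improving [14]. Thus $\xi_E>0$ and $f_1>0$. Moreover, $(E_1-E)\xi_E\to f_1\psi$ as $E\uparrow E_1$, and $\partial_E^k\xi_E=k!(H-E)^{-k}\xi_E$. By Eq. (5), the sign rule follows from two properties:

**(O)** $(H-E)^{-k}\xi_E$ is ordered for all $k\ge0$ and $E<E_1$. Then $\psi$ is ordered too.

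**(S)** Neither $\xi_E$ nor $\psi$ equals its exchanged function throughout the region $y<\min(x,R)$.

We first isolate the effect of the barriers.

**Theorem 1.** *Let $m_e(r)=m_h(r)$, and let $U_h-U_e$ be bounded, nondecreasing and not constant. Then the sign rule holds for every $R$ and $g$.*

This covers model III with mirror-symmetric bands and offsets $U_h>U_e$, including a mass jump at the surface. The proof is a reflection argument of the kind used in the moving-plane method [15].

*Proof.* Put $W=(U_h-U_e)/2$, so that $H=H_s+W(y)-W(x)$. The operator $H_s$ is the average of $H$ and its exchanged form. It commutes with exchange and satisfies $H_s\ge E_1$.

Let $G=(H-E)^{-1}F$, where $F$ is either $D$ or a nonzero ordered function. Then $G>0$, and

$$G-\tilde G=(H_s-E)^{-1}\big\{F-\tilde F+[W(x)-W(y)](G+\tilde G)\big\},\tag{6}$$

where $D-\tilde D=0$.

When $x=y$, a spatial reflection exchanges $\mathbf x$ and $\mathbf y$. The invariant function $G-\tilde G$ therefore vanishes on that surface. It solves a Dirichlet problem for $H_s-E$ in the connected region $x>y$, with a source that is nonnegative and nonzero. The Dirichlet resolvent is positivity improving, so $G>\tilde G$ in that region.

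Induction gives (O), and the first step gives (S) for $\xi_E$. Taking $F=(E_1-E)\psi$ gives (S) for $\psi$. ∎

For unequal masses, exchange does not commute with the kinetic energy and this argument fails. The next theorem handles any mass ratio $m_h/m_e\ge1$.

**Theorem 2.** *Let the masses be independent of position, with $m_h\ge m_e$. Suppose that for some $\theta,\kappa\ge0$,*

$$U_e=\frac{\theta r^2}{2m_e}+W_e(r),\qquad U_h=\frac{\theta r^2}{2m_h}+\frac{\kappa r^2}{2}+W_h(r),\tag{7}$$

*where $W_e$ is absolutely continuous with $0\le W_e'(r)\le\kappa r$, and $W_h$ is nondecreasing. Then the sign rule holds for every $R$ and $g$, unless $H$ is exchange symmetric, in which case $\mathcal A\equiv0$.*

The hypothesis includes:

- model III with a flat conduction band, that is, a quasi-type-II dot ($\theta=\kappa=0$);
- an electron in a smooth well of finite depth, with a hole well that is everywhere stiffer ($\theta=0$);
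- parabolic wells with $m_h\omega_h\ge m_e\omega_e$, with any additional barrier for the hole.

The proof finds five differential inequalities that imply ordering and that propagate together in imaginary time. It uses Cayley's classical determinant operator and a shift of the dimension from 3 to 5. Related shifts appear in the interdimensional degeneracies of two-electron atoms [16] and in dimensional reduction [17].

*Proof.* Put $a=1/m_e$ and $b=1/m_h$, so that $a\ge b$.

*Step 1: the inequalities.* An invariant function depends on

$$s_1=x^2/2,\qquad s_2=y^2/2,\qquad s_3=|\mathbf x-\mathbf y|^2/2 .$$

These triples fill a convex cone $\mathcal G$, which is the same in every dimension $d\ge2$. With $\partial_i=\partial/\partial s_i$, define $\mathbf v[F]=(F,A,P,X,Y)$ by

$$\begin{aligned}A&=-(\partial_1+\partial_3)F,& P&=-(\partial_1+\partial_2)F,\\ X&=(\partial_1-\partial_2)F,& Y&=(\partial_1\partial_2+\partial_2\partial_3+\partial_3\partial_1-\theta)F.\end{aligned}\tag{8}$$

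If $F\ge0$ and $X\ge0$, then $F$ is ordered. This follows by integrating $X$ along the segment from $(s_2,s_1,s_3)$ to $(s_1,s_2,s_3)$, which lies in $\mathcal G$.

Let $\mathcal S$ be the algebra of functions $\int e^{-\zeta\cdot s}d\nu(\zeta)$. Here $\mathrm{Re}\,\zeta\cdot s\ge0$ on $\mathcal G$, and $\nu$ is a complex measure with all absolute moments finite. By Fourier representation, $\mathcal S$ contains every smooth function of one $s_i$ that is constant at large argument.

Let $\mathcal K$ be the $L^2$ closure of the set of real $F\in\mathcal S\cap L^2$ for which all five components of $\mathbf v[F]$ are nonnegative. It is a closed convex cone of ordered functions.

*Step 2: the oscillator preserves $\mathcal K$.* In $d$ dimensions let

$$H_\theta^{(d)}=-\tfrac12(a\nabla_x^2+b\nabla_y^2)+\theta(as_1+bs_2).$$

Write $\zeta\cdot s=\frac12(Q_{11}x^2+2Q_{12}\,\mathbf x\cdot\mathbf y+Q_{22}y^2)$. On $e^{-\zeta\cdot s}$, the operation $\mathbf v$ is multiplication by

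$$\mathbf q=(1,\ Q_{11},\ Q_{11}+Q_{22}+2Q_{12},\ Q_{22}-Q_{11},\ \det Q-\theta).$$

The semigroup $e^{-tH_\theta^{(d)}}$ turns this Gaussian into $J^{-d/2}$ times the Gaussian with matrix $Q(t)$, where

$$\dot Q=\theta M-QMQ,\qquad \dot J=J\,\mathrm{tr}(MQ),\qquad J(0)=1,\qquad M=\mathrm{diag}(a,b).$$

For $2\times2$ matrices, $QMQ=\mathrm{tr}(MQ)\,Q-\det Q\ \mathrm{diag}(b,a)$. Therefore

$$\frac{d(JQ)}{dt}=J\,[\theta M+\det Q\ \mathrm{diag}(b,a)],\qquad \frac{d(J\det Q)}{dt}=\theta J\,(aQ_{22}+bQ_{11}).$$

The vector $J\mathbf q$ thus obeys a linear equation with a constant matrix $\mathcal M$, given by

$$\mathcal M\begin{pmatrix}F\\A\\P\\X\\Y\end{pmatrix}=\begin{pmatrix}(a+b)A+bX\\(a+b)\theta F+bY\\(a+b)(2\theta F+Y)\\(a-b)Y\\(a-b)\theta X\end{pmatrix}.\tag{9}$$

Since $J^{-3/2}\mathbf q=J^{-5/2}(J\mathbf q)$, we obtain the identity

$$\mathbf v\big[e^{-tH_\theta^{(3)}}F\big]=e^{-tH_\theta^{(5)}}\,e^{t\mathcal M}\,\mathbf v[F]\tag{10}$$

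for Gaussian $F$.

By Mehler's formula, $\mathrm{Re}\,Q(t)\ge0$ and $|J^{-d/2}|\le1$. For fixed $t>0$, $Q(t)$ is bounded uniformly in $Q(0)$. Hence the semigroup preserves $\mathcal S$, and Eq. (10) extends to $\mathcal S$ by Fubini's theorem.

All entries of $\mathcal M$ are nonnegative because $a\ge b$. The five-dimensional semigroup has a positive kernel. So $e^{-tH_\theta^{(3)}}$ preserves $\mathcal K$.

*Step 3: the remaining potentials preserve $\mathcal K$.* Let $\gamma\ge0$ be a nonincreasing function of one variable. Let $\gamma_e=e^{-t(W_e+\kappa s_2)}$ and $k=dW_e/ds_1\in[0,\kappa]$. The product rule gives

$$\begin{aligned}\mathbf v[\gamma(s_2)F]&=\gamma\mathbf v+|\gamma'|\,(0,0,F,F,A),\\ \mathbf v[\gamma(s_3)F]&=\gamma\mathbf v+|\gamma'|\,(0,F,0,0,P),\\ \mathbf v[\gamma_eF]&=\gamma_e\mathbf v+t\gamma_e\big(0,\ kF,\ (k+\kappa)F,\ (\kappa-k)F,\ k(A+X)+\kappa A+tk\kappa F\big).\end{aligned}\tag{11}$$

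Every added term is nonnegative. These multiplications therefore preserve $\mathcal K$ when $\gamma$ and $W_e$ are smooth and eventually constant. Bounded pointwise approximation removes these restrictions.

Now replace the Coulomb potential $V$ by $\max(V,-n)$, which is a bounded nondecreasing function of $s_3$. The Trotter formula [14] shows that the resulting semigroup preserves $\mathcal K$. As $n\to\infty$, the Hamiltonians are uniformly bounded below and converge in the strong resolvent sense. Thus $e^{-tH}$ preserves $\mathcal K$, and so does $(H-E)^{-1}$ for $E<E_1$.

*Step 4: the optical source.* Let

$$D_n=\chi(y)\,(n/2\pi)^{3/2}\exp\big[-ns_3-(\theta+1)(s_1+s_2)/n\big].$$

The Gaussian factor has $Q_{11}=Q_{22}$ and $\det Q>\theta$, and its other components of $\mathbf q$ are positive. By Step 3, $D_n\in\mathcal K$.

On the domain of $H$ we have $\langle D_n|F\rangle\to\langle D|F\rangle$, by continuity in $\mathbf x$ and dominated convergence. Hence $(H-E)^{-1}D_n\to\xi_E$ weakly. A closed convex set is weakly closed, so $\xi_E\in\mathcal K$. This proves (O) and shows that $\psi\in\mathcal K$.

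*Step 5: strictness.* Suppose that (S) fails for $F=\xi_E$, or for $F=\psi$ with $E=E_1$. Then $F$ is constant along the segments of Step 1 that have an endpoint with $y<\min(x,R)$. So $X=0$ on the open set $\mathcal O$ of noncollinear configurations with $\min(x,y)<R$.

In $\mathcal O$ we have $(H-E)F=0$, and $F$ is positive, continuous and locally in $H^2$. The infinitesimal forms of Eqs. (10) and (11) are identities between differential operators. Let $H^{(5)}$ be the operator (1) in five dimensions, and let $k_h=dW_h/ds_2$, a nonnegative measure. Then, as distributions in $\mathcal O$,

$$\begin{aligned}(H^{(5)}-E)X&=(a-b)Y+(\kappa-k+k_h)F,\\ (H^{(5)}-E)Y&=(a-b)\theta X+k(A+X)+(\kappa+k_h)A+\frac{dV}{ds_3}P.\end{aligned}\tag{12}$$

All terms on the right are nonnegative, and $\mathcal O$ contains every value of $x$ and of $y$. The first equation therefore forces $k=\kappa$, $k_h=0$ and $(a-b)Y=0$.

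If $a=b$, then $H$ is exchange symmetric. If $a>b$, then $Y=0$, and the second equation gives $P=0$ because $dV/ds_3>0$. Since $X=P=0$, locally $F$ depends only on $s_3$. The Schrödinger equation then requires $(a\theta+\kappa)s_1+(b\theta+\kappa)s_2$ to depend only on $s_3$, so $\theta=\kappa=0$. Both potentials are then constant, which contradicts the existence of a bound state.

Finally, if $H$ is exchange symmetric, then $\xi_E$ is even under exchange and $h$ is odd, so $\mathcal A\equiv0$. ∎

Equation (12) displays the mechanism. The Coulomb attraction feeds the quantity $Y$, and the mass difference converts $Y$ into the imbalance $X$. A difference in confinement feeds $X$ directly. Under the hypotheses of Theorem 2, the two sources have the same sign at every point.

We now turn to absolute values in model III with arbitrary masses. Carrier $j$ has mass $m_j$ in the dot, mass $m_j'$ outside, and band offset $U_j$. Define

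$$\ell_j=\frac1{m_j}\sqrt{\frac{m_j'}{2U_j}},\qquad a_j=\frac1{gm_j},\qquad \frac1{a_*}=\frac1{a_h}-\frac1{a_e}.$$

Here $\ell_j$ is the penetration length, and $a_*$ has the sign of $m_h-m_e$. With $t=r/R$, let

$$\rho(t)=2\sin^2\pi t,\qquad v(t)=\int_0^1\frac{\rho(t')\,dt'}{\max(t,t')},\qquad I_w(t)=\int_0^t(w-\bar w)\rho\,dt',$$

where $\bar w=\int_0^1w\rho\,dt$.

**Theorem 3.** *Fix the four masses, $g$ and $\omega_p$, and let $\varepsilon=(\ell_e+\ell_h)/R+R/a_e\to0$. For any fixed vibron, each of $h_{11}$, $\omega_p\mathcal A_{\rm in}$ and $-\omega_p\mathcal A_{\rm out}$ equals*

$$c_1\frac{\ell_e-\ell_h}{R}+c_2\frac{R}{a_*}+o(\varepsilon),\tag{13}$$

*where*

$$c_1=-\int_0^1\rho\,t\,\frac{d\Phi}{dt}\,dt,\qquad c_2=4\int_0^1\frac{I_\Phi I_v}{\rho}\,dt.\tag{14}$$

*For $n_p=1$, both constants are positive.*

*Proof.* Measure lengths in units of $R$ and energies in units of $1/m_eR^2$. The Coulomb coupling becomes $\lambda=R/a_e$. As the wells deepen, the low levels of $K_j$ tend to their hard-wall values, so the gap above the ground state stays bounded below. Hardy's inequality bounds the Coulomb term uniformly in the barrier heights. Analytic perturbation theory [18] then gives

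$$h_{11}=h^{(0)}+\lambda h^{(1)}+O(\lambda^2)$$

with a uniform remainder. It also gives $f_1\to1$.

*Barrier term.* In the original units, the uncorrelated ground state is proportional to $\sin(k_jr)/r$ inside the dot and to $e^{-q_jr}/r$ outside. The matching condition is

$$k_jR\cot k_jR=1-\frac{m_j}{m_j'}(1+q_jR),\qquad \frac{m_j}{m_j'}\,q_j=\frac{1+O(\ell_j^2/R^2)}{\ell_j}.$$

It yields $k_jR=\pi(1-\ell_j/R)+O(\ell_j^2/R^2)$. The probability outside the dot is $O(\ell_j^3/R^3)$. Thus

$$\langle\Phi\rangle_j=\int_0^1\rho(t)\,\Phi\big(t(1+\ell_j/R)\big)\,dt+O(\ell_j^2/R^2)=\bar\Phi-c_1\frac{\ell_j}{R}+O(\ell_j^2/R^2).$$

Subtracting the electron value from the hole value gives the first term of Eq. (13).

*Coulomb term.* The operator $\Phi$ acts on one carrier at a time. At first order, only the Hartree potential $-gv_j/R$ of the other carrier therefore contributes.

Let $\rho_j$ be the radial density of carrier $j$, and write the relative correction to its wave function as $\eta_j$. In the following formulas the $I$'s are formed with $\rho_j$. One integration of the radial equation gives

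$$\eta_j'=-2m_j(t)\,gR\,\frac{I_{v_j}}{\rho_j},$$

and an integration by parts gives

$$\delta\langle\Phi\rangle_j=2\int_0^\infty(\Phi-\langle\Phi\rangle_j)\,\eta_j\rho_j\,dt=4gR\int_0^\infty m_j(t)\frac{I_\Phi I_{v_j}}{\rho_j}\,dt.$$

The explicit form of $\rho_j$ shows that $I_\Phi/\rho_j$ and $I_{v_j}$ are uniformly bounded. On $(0,1)$ they converge pointwise to their hard-wall values. For $t>1$, $|I_{v_j}|$ is bounded by a constant times the exponentially decaying tail probability, and the contribution of this range tends to zero. Hence $\delta\langle\Phi\rangle_j=[c_2+o(1)]R/a_j$, which gives the second term.

*Resonance strengths.* Decompose $\xi_{E_1\mp\omega_p}=\pm f_1\psi/\omega_p+\xi^\perp$, with $\xi^\perp\perp\psi$. In scaled units, the uniform gap and the uniform bound on $D$ give $\|\xi^\perp\|=O(1)$. The scaled phonon energy is $m_eR^2\omega_p=O(\lambda^2)$. Therefore $\omega_p\mathcal A_{\rm in}$ and $-\omega_p\mathcal A_{\rm out}$ both equal $f_1^2h_{11}+O(\lambda^2)$.

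*Positivity.* For $n_p=1$, both $\Phi$ and $v$ decrease. Hence $c_1>0$, and $I_\Phi,I_v>0$ on $(0,1)$, so $c_2>0$. ∎

Evaluation by hand gives $c_1\simeq0.80$ and $c_2\simeq0.0136$ for $n_p=1$. No proof uses these values.

Model I keeps only the first term of Eq. (13). Model II gives both carriers the same effective radius, and so keeps only the second. To leading order, the amplitude of model III is the sum of the other two. When $\ell_e\ne\ell_h$ and $m_e\ne m_h$, the two terms have equal magnitude at

$$R_0=\Big|\frac{c_1}{c_2}(\ell_e-\ell_h)\,a_*\Big|^{1/2}\simeq7.7\,\big|(\ell_e-\ell_h)\,a_*\big|^{1/2}.\tag{15}$$

If both $\ell_j$ are scaled to zero by a common factor, then $\varepsilon\to0$ at $R\sim R_0$. Theorem 3 therefore applies there, and two cases arise.

(a) *The lighter carrier penetrates farther.* The two terms cooperate, and Eq. (13) has its minimum magnitude at $R_0$. This is the analytic counterpart of the minimum found variationally in Ref. [9]. To leading order, the ratio of the intensities in models II and III is $(1+R_0^2/R^2)^{-2}$. The effective-radius model thus becomes worse as the confinement becomes stronger.

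(b) *The heavier carrier penetrates farther.* Equation (13) changes sign. The exact quantities are continuous in $R$, so each of $h_{11}$, $\mathcal A_{\rm in}$ and $\mathcal A_{\rm out}$ has a zero at $R_0[1+o(1)]$. Models I and II both predict a resonance at that radius. At the zero of $\mathcal A_{\rm out}$, the outgoing resonance cannot be stronger than the incoming one. The asymmetry stated as general in Ref. [3] therefore has exceptions.

The CdS dot of Ref. [3] belongs to case (a). Its parameters are $m_e=0.18m_0$, $m_h=0.51m_0$, $\epsilon=7.8$, $U_e=2.5$ eV and $U_h=1.9$ eV [8]. Assuming the free-electron mass in the glass, we find $\ell_e\simeq6.9$ Å, $\ell_h\simeq2.8$ Å, $a_*\simeq12.5$ Å and $R_0\simeq55$ Å.

At $R=20$ Å the predicted ratio of models II and III is about $0.014$. The Huang-Rhys factors reported for these two models, $0.0013$ and $0.08$ [8], have the ratio $0.016$. This dot is not in the asymptotic regime, so the comparison checks only the order of magnitude.

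In large dots the barriers drop out, and the masses alone fix the sign. The dependence on the masses below is that of the familiar long-wavelength vertex of a free exciton (see Ref. [10]). The point of the theorem is that finite barriers do not alter it.

**Theorem 4.** *In model III, let the masses be independent of position and fix $U_e,U_h\ge0$ with $U_e+U_h>0$. Let $a_B=a_e+a_h$ be the exciton Bohr radius. Then*

$$\lim_{R\to\infty}R^2h_{11}=c_3\,a_B^2\,\frac{m_h-m_e}{m_h+m_e},\qquad c_3=\frac{\mu^2}{2}\int_0^1\rho(t)\,j_0(\mu t)\,dt>0.\tag{16}$$

*Proof.* Let $m=m_e+m_h$, let $\mathbf Z$ be the center of mass, and put $\mathbf r=\mathbf x-\mathbf y$. Let $\varphi(r)$ be the hydrogenic ground state, with energy $-E_B$. Write $\psi=\varphi(r)F(\mathbf Z)+\psi^\perp$, with $\psi^\perp$ orthogonal to $\varphi$ in $\mathbf r$.

Take as trial function the product of $\varphi$ and the ground state of a ball of radius $R-\sqrt R$. Its barrier energy is exponentially small in $\sqrt R$. Using the hydrogenic gap $3E_B/4$, we obtain

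$$\frac{\|\nabla F\|^2}{2m}+\frac{3E_B}{4}\|\psi^\perp\|^2+\langle U_e+U_h\rangle\le E_1+E_B\le\frac{\pi^2[1+o(1)]}{2mR^2}.\tag{17}$$

The operator $H$ is bounded below by the hydrogenic Hamiltonian in $\mathbf r$, and $E_1<-E_B/2$ for large $R$. Agmon's estimate [19] therefore gives $\|e^{cr}\psi\|\le C$, with $c>0$ and $C$ independent of $R$.

By Eq. (17), the functions $R^{3/2}F(R\,\cdot)$ are bounded in $H^1$ and their norms tend to 1. Their weight outside any ball of radius greater than 1 tends to zero. Indeed, in that region either both carriers are in the barrier or $r$ is of order $R$.

Every limit point in $L^2$ is thus normalized and supported in the unit ball, so its Dirichlet integral is at least $\pi^2$. Equation (17) forces it to be the ground state $F_0$ of the ball. The first term then exhausts the right side of Eq. (17), which implies $\|\psi^\perp\|=o(1/R)$.

The gradient of $\Phi$ is continuous and $O(1/R)$. Its Hessian is $O(1/R^2)$ and is continuous away from the surface. We expand $h$ about $\mathbf Z$ to second order, with integral remainder.

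The linear term is $-\mathbf r\cdot\nabla\Phi(\mathbf Z)$. Its expectation in $\varphi F$ vanishes by parity. The other contributions are at most $C\|\psi^\perp\|/R=o(R^{-2})$.

For the quadratic term, the exponential bound permits dominated convergence. Using $\langle r^2\rangle=3a_B^2$ and scaled coordinates,

$$R^2h_{11}\to-\frac{m_h^2-m_e^2}{m^2}\,\frac{a_B^2}{2}\int F_0^2\,\nabla^2\Phi .$$

Inside the ball $\nabla^2\Phi=-\mu^2j_0(\mu t)$, which gives Eq. (16). Finally, $2c_3=\int\nabla\Phi\cdot\nabla F_0^2>0$, because both functions decrease. ∎

By hand, $c_3\simeq3.6$. Theorems 2 and 4 together give a sharp criterion. In model III with a flat conduction band and position-independent masses, the sign rule holds at every radius that binds the exciton **if and only if** $m_h\ge m_e$.

## III. CONCLUSIONS

We have determined how confinement and electron-hole correlation combine in the Fröhlich Raman amplitude of a spherical dot.

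For equal masses with ordered barriers, and for a hole at least as heavy and as stiffly confined as the electron, the two effects never cancel. The amplitude is positive and increases up to the first incoming resonance. This holds at every size, to all orders in the Coulomb interaction, and with all intermediate states included.

For deep square wells and arbitrary masses, the numerical comparison of models I, II and III in Ref. [3] is replaced by the explicit law (13). It quantifies the failure of the effective-radius model and predicts a radius at which the resonance vanishes when the heavier carrier penetrates farther. In large dots the diagonal coupling follows Eq. (16), whatever the offsets.

One case remains open. For unequal masses with two nonzero square barriers, we have obtained the two limiting laws but have not proved the sign rule at intermediate radii. As in Ref. [3], the bands are simple and parabolic. Valence-band mixing, image charges and the quasi-double resonances of higher levels are not treated.
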